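\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\fr}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}

\title[Einstein metrics on torus bundles over flag manifolds]{Homogeneous Einstein metrics on torus bundles over almost all flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study invariant Einstein metrics on homogeneous torus bundles over flag manifolds, a class which contains all non-K\"ahler C-spaces. For every value of the second Betti number, we prove that almost every irreducible flag manifold has the following property: all homogeneous torus bundles over it, and over products of such flag manifolds, are Einstein. For second Betti number two there are at most finitely many exceptions. The result covers the orthogonal and symplectic bases to which the topological existence criteria do not apply. We also classify the submersion Einstein metrics on all torus bundles over products of classical flag manifolds with second Betti number one; in particular, the Wang--Ziller metrics over products of Hermitian symmetric spaces are unique among them. Finally, for all but finitely many distinct $\ell,m,n$, the space $\SU(\ell+m+n)/\SU(\ell)\times\SU(m)\times\SU(n)$ carries between two and four invariant Einstein metrics.
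\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Introduction}
A Riemannian metric $g$ is Einstein if $\Ric^g=\lambda g$ for a constant $\lambda$. For invariant metrics on a compact homogeneous space this is an algebraic system, and it may have no solution \cite{WZ1}. One therefore looks for geometric classes of homogeneous spaces on which a solution exists, and tries to count the solutions. The classical example is the class of flag manifolds $F=G/K$, where $G$ is compact semisimple and $K$ is the centralizer of a torus. Each of them has an invariant K\"ahler--Einstein metric \cite[Ch.~8]{Bes}.

\subsection*{Motivation}
Let $K'$ be the semisimple part of $K$, and let $H$ be a closed connected subgroup with $K'\subset H\subset K$. We call $M=G/H$ a \emph{homogeneous torus bundle} over $F$. By H.~C.~Wang \cite{Wang}, those of even dimension are the compact simply connected homogeneous complex manifolds, or \emph{C-spaces}. They are not K\"ahler unless $H=K$. It is natural to ask whether they are all Einstein, and how many invariant Einstein metrics they carry.

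Wang and Ziller \cite{WZ2} proved existence when every irreducible factor of $F$ has second Betti number $b_2=1$. Chrysikos and Sakane \cite{CS} began a systematic study for simple $G$. By mapping degree theory they found an Einstein metric on
\[
M_{\ell,m,n}=\SU(\ell+m+n)/\SU(\ell)\times\SU(m)\times\SU(n),
\]
and they conjectured that there are two or four when $\ell,m,n$ are distinct. They also posed the existence problem for the \emph{strict type}, where $H$ has a centre of positive dimension.

B\"ohm's theorem \cite{Bo} gives an Einstein metric on all torus bundles over $F$ when the simplicial complex of $F$ is not contractible. This settles existence for $G=\SU(N)$. The other classical flag manifolds are
\begin{equation}\tag{$*$}\label{bcd}
\begin{gathered}
\SO(N)/\U(\ell_1)\times\dots\times\U(\ell_q)\times\SO(m)\quad(m\ne2),\\
\Sp(N/2)/\U(\ell_1)\times\dots\times\U(\ell_q)\times\Sp(m/2),
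\end{gathered}
\end{equation}
with $N=2\sum\ell_i+m$, $\ell_1\ge\dots\ge\ell_q\geq 1$ and $b_2=q$. Typically the stabilizer has simple factors of two different types, and then the complex is contractible, by a result of Rau\ss e quoted in \cite{BK}. Krishnan, Wolff and Zarei \cite{KWZ} recently proved a precompactness theorem for Einstein torus bundles over a fixed base, but it does not produce solutions.

\subsection*{Outline}
Our main result does not depend on the topology of the complex, and it is uniform in the bundle.

\medskip
\noindent{\bf Theorem 1.} {\it There is a class $\mathcal R$ of irreducible flag manifolds such that, if all irreducible factors of $F$ belong to $\mathcal R$, then every homogeneous torus bundle over $F$ admits a $G$-invariant Einstein metric. The class $\mathcal R$ contains:
\begin{enumerate}
\item[(a)] all flag manifolds with $b_2=1$;
\item[(b)] all but finitely many irreducible flag manifolds with $b_2=2$;
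\item[(c)] for every $q$, almost all irreducible flag manifolds with $b_2=q$, in the sense that their proportion among those with $\operatorname{rank}G\le n$ tends to $1$ as $n\to\infty$;
\item[(d)] all spaces \eqref{bcd} with $\ell_2+\dots+\ell_q\le\min\{m,c_0N\}$, where $c_0>0$ is an absolute constant.
\end{enumerate}}

\medskip
Part (a) is the theorem of Wang and Ziller. Parts (c) and (d) include C-spaces of strict type with $G$ simple and $b_2(F)$ arbitrarily large.

As in \cite{WZ2,CS}, we eliminate the fibre metric and regard the resulting system as a perturbation of the Einstein equation of the base. Two new ingredients control the perturbation. First, the linearization at the K\"ahler--Einstein metric satisfies a maximum principle, once it is written in terms of the defects of triangle inequalities. Second, we treat the limit $\ell_1/N\to1/2$, in which the linearization degenerates. There the curvature of the bundle works against existence, and it enters at the same order as the term which keeps two solutions apart. An explicit comparison shows that the latter term wins.

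We call a $G$-invariant metric on $G/H$ \emph{adapted} if it is also invariant under the structure group $K/H$. Every invariant metric is adapted if the isotropy summands of $F$ remain irreducible, nontrivial and inequivalent under $H$.

\medskip
\noindent{\bf Theorem 2.} {\it Let $F$ be a product of flag manifolds with $b_2=1$, each with at most two isotropy summands, and let $\nu$ be the number of factors with two summands. Then every homogeneous torus bundle over $F$ has exactly $2^\nu$ adapted Einstein metrics, up to scale.}

\medskip
All classical flag manifolds with $b_2=1$ have at most two summands. For $\nu=0$ the theorem says that the Wang--Ziller metric is the only adapted Einstein metric. We are not aware of an earlier proof of this for tori of arbitrary rank.

\medskip
\noindent{\bf Theorem 3.} {\it For all but finitely many triples of distinct positive integers $\ell,m,n$, the space $M_{\ell,m,n}$ has at least two and at most four invariant Einstein metrics, up to scale. The number can be three only if one of them is a degenerate solution of the invariant Einstein equations.}

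\medskip
These results do not settle existence for all C-spaces. The finite set in Theorem 1(b) is not explicit and may contain exceptional flag manifolds, and for $b_2\ge3$ a set of bases of density zero remains. Theorem 3 leaves the conjecture of \cite{CS} open for finitely many triples and for the degenerate ones, and it counts metrics rather than isometry classes.

\subsection*{Structure of the article}
Section \ref{s1} reduces the problem to the base and defines $\mathcal R$. Section \ref{s2} describes the Ricci tensor of the classical flag manifolds and its linearization. Theorem 1 is proved in Section \ref{s3}, and Theorems 2 and 3 in Section \ref{s4}.

\section{Preliminaries}\label{s1}

\subsection{The Einstein equation on a torus bundle}
Let $B$ be the negative of the Killing form of $\fr g$. Let $\fr z$ be the centre of $\fr k$, and let $\fr t\subset\fr z$ be the orthogonal complement of $\fr h$ in $\fr k$. The isotropy representation of $F$ is a sum $\fr f=\bigoplus\fr f_\al$ of inequivalent irreducible modules. They are indexed by the positive T-roots $\al\in\fr z^*$, and we put $d_\al=\dim\fr f_\al$. An invariant metric on $F$ is $x=\sum x_\al B|_{\fr f_\al}$. By \cite{PS}, its Ricci eigenvalues are
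\begin{equation}\label{ps}
r_k(x)=\frac1{2x_k}+\frac1{4d_k}\sum_{i,j}[ijk]\,\frac{x_k^2-x_i^2-x_j^2}{x_ix_jx_k},
\end{equation}
where $[ijk]$ are the $B$-structure constants. An adapted metric on $M$ consists of $x$ and an inner product $B(Y\cdot,\cdot)$ on $\fr t$. Define
\[
A_x(\xi)=\sum_\al\frac{d_\al\,\al(\xi)^2}{x_\al^2}\quad(\xi\in\fr z),\qquad
P_x(\al)=\max_{0\ne\xi\in\fr t}\frac{\al(\xi)^2}{A_x(\xi)}\quad(\al\in\fr z^*),
\]
with $P_x=0$ if $\fr t=0$. The form $A_x$ is positive definite, and $P_x$ is a quadratic form with $0\le P_x\le A_x^{-1}$.

\begin{lemma}\label{reduce}
Adapted Einstein metrics on $M$ with Einstein constant $1$ correspond bijectively to the positive solutions of
\begin{equation}\label{main}
r_\al(x)=1+\delta_\al,\qquad \delta_\al=2P_x(\al)/x_\al^2 .
\end{equation}
\end{lemma}

\begin{proof}
The fibres are totally geodesic flat tori. The mixed Ricci components vanish, because $\fr f$ contains no trivial $K$-module. Define $\al^\sharp\in\fr t$ by $B(\al^\sharp,\cdot)=\al|_{\fr t}$. The module $\fr f_\al$ is a sum of root planes, and the bracket of a suitably ordered orthonormal basis of such a plane has $\fr t$-component $\al^\sharp$. O'Neill's formulas \cite[9.36]{Bes} give $\Ric(U,U)=\frac14A_x(YU)$ for $U\in\fr t$, and the eigenvalue $r_\al-B(Y\al^\sharp,\al^\sharp)/2x_\al^2$ on $\fr f_\al$. The vertical equation is therefore $B(Y^{-1}\xi,\xi)=\frac14A_x(\xi)$. It determines $Y$ and gives $B(Y\al^\sharp,\al^\sharp)=4P_x(\al)$.
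\end{proof}

\subsection{Robust flag manifolds}
Let $F$ be irreducible. A quadratic form $P$ on $\fr z^*$ is \emph{admissible} for $x$ if $0\le P\le A_x^{-1}$. We then write $\delta_\al=2P(\al)/x_\al^2$. Replacing $(x,P)$ by $(cx,c^2P)$ changes neither admissibility nor $\delta$.

\begin{definition}
$F$ is \emph{robust} if there are a nonempty compact convex set $\mathcal B$, a continuous family of metrics $x(\zeta)$, $\zeta\in\mathcal B$, and a continuous map $\Psi(\zeta,P)\in\mathcal B$, defined for $P$ admissible for $x(\zeta)$, such that
\[
\Psi(\zeta,P)=\zeta\quad\Longrightarrow\quad r_\al(x(\zeta))=1+\delta_\al\ \text{ for all }\al .
\]
We let $\mathcal R$ be the class of robust flag manifolds.
\end{definition}

\begin{prop}\label{brouwer}
If all irreducible factors of $F$ are robust, then every homogeneous torus bundle over $F$ has an adapted Einstein metric. Flag manifolds with $b_2=1$ are robust.
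\end{prop}

\begin{proof}
The form $A_x$ is the direct sum of the forms of the factors. So the restriction of $P_x$ to each factor is admissible, and it depends continuously on $x$. Inserting these restrictions into the maps $\Psi_j$ of the factors gives a continuous self-map of $\prod\mathcal B_j$. By Brouwer's theorem it has a fixed point, which solves \eqref{main}.

If $b_2=1$, the T-roots are multiples $k\al$ of one root, and the K\"ahler--Einstein metric $x^0$ with constant $1$ satisfies $x^0_{k\al}=kx^0_\al$. For $x(\zeta)=x^0/\zeta$ all $\delta_{k\al}$ are equal to one number $\delta\le2/\dim F\le1$. Take $\mathcal B=[1,2]$ and $\Psi=1+\delta$.
\end{proof}

We shall construct $\Psi$ by Newton's method, always in the maximum norm.

\begin{lemma}\label{newton}
Let $E$ be a $C^2$ map from the ball of radius $c$ about $\zeta^*\in\R^n$ to $\R^n$. Suppose $E(\zeta^*)=0$, $\|dE(\zeta^*)^{-1}\|\le C$ and $\|d^2E\|\le C$. If $\eta$ is small in terms of $c$ and $C$ only, and $\|e\|\le\eta$, then
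\[
\zeta\longmapsto\zeta-dE(\zeta^*)^{-1}\bigl(E(\zeta)+e\bigr)
\]
maps the closed ball of radius $2C\eta$ about $\zeta^*$ to itself. Its fixed points solve $E+e=0$.
\end{lemma}

\begin{proof}
By Taylor's formula the image lies within $C(\eta+2C^3\eta^2)$ of $\zeta^*$.
\end{proof}

\section{The Ricci tensor of the classical flag manifolds}\label{s2}

\subsection{The Ricci tensor}
The standard representation $\mathbb C^N$ splits under $K$ into blocks of dimensions $n_a$, on which $\xi\in\fr z$ acts by $\sqrt{-1}\,\xi_a$. For $\SU(N)$ the indices are $1,\dots,q+1$, and we put $\epsilon=0$. For the spaces \eqref{bcd} the indices are $-q,\dots,q$, with
\[
n_{\pm i}=\ell_i,\qquad n_0=m,\qquad \xi_{-a}=-\xi_a ,
\]
and we put $\epsilon=-1$ in the orthogonal case and $\epsilon=1$ in the symplectic case.

The summands $\fr f_{ab}$ correspond to the T-roots $\pm(\xi_a-\xi_b)$, $a\ne b$. A metric is a positive symmetric array $x_{ab}$. In case \eqref{bcd} it also satisfies $x_{-a,-b}=x_{ab}$, and this condition is imposed throughout. The dimensions are $d_{ab}=2n_an_b$, except that $d_{i,-i}=\ell_i(\ell_i+\epsilon)$. Put
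\[
\tilde N=N+2\epsilon,\qquad R_{ab}=4\tilde N x_{ab}r_{ab},\qquad
\theta_c^{ab}=\frac{x_{ab}^2-(x_{ac}-x_{bc})^2}{x_{ac}x_{bc}} .
\]

\begin{lemma}\label{ricci}
We have
\begin{equation}\label{R}
R_{ab}=2(n_a+n_b)+\epsilon e_{ab}+\sum_{c\ne a,b}n_c^{ab}\,\theta^{ab}_c .
\end{equation}
Here $n_c^{ab}=n_c+\epsilon$ if $c\in\{-a,-b\}$, and $n_c^{ab}=n_c$ otherwise. Moreover $e_{ab}=4$ if $b=-a$, $e_{ab}=2$ if $0\in\{a,b\}$, and $e_{ab}=0$ otherwise.
\end{lemma}

\begin{proof}
Each triple of root planes whose roots sum to zero contributes $1/\tilde N$ to the corresponding structure constant. The exception is a triple containing a long root of $\Sp(N/2)$, which contributes $2/\tilde N$. Counting triples gives $[ab,bc,ca]=n_an_bn_c/\tilde N$ if no two of $a,b,c$ are opposite, and $[(i,-i),(i,c),(-i,c)]=\ell_i(\ell_i+\epsilon)n_c/\tilde N$. Thus \eqref{ps} reads $R_{ab}=2\tilde N+\sum_cn_c^{ab}(\theta_c^{ab}-2)$, which is \eqref{R}.
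\end{proof}

If a summand has dimension zero, its variable occurs in the other equations with coefficient zero. We may keep it as an auxiliary unknown, with $\delta=0$ in its own equation. Any solution of
\begin{equation}\label{Lam}
R_{ab}=\Lambda\, x_{ab}(1+\delta_{ab}),\qquad\Lambda>0,
\end{equation}
gives the solution $\Lambda x/4\tilde N$ of $r=1+\delta$.

\subsection{The linearization at the K\"ahler--Einstein metric}
For real weights $\nu_a\ge0$ consider the model system
\[
E^\nu_{ab}(x)=2(\nu_a+\nu_b)+\sum_{c\ne a,b}\nu_c\theta_c^{ab}-4x_{ab}=0 .
\]
Suppose that no two consecutive weights vanish. Choose points $s_a\in\R$ with $s_{a+1}-s_a=(\nu_a+\nu_{a+1})/2$, and put $x_{ab}=|s_a-s_b|$. Then $\theta_c^{ab}$ equals $4$ if $c$ lies between $a$ and $b$, and $0$ otherwise. Hence $E^\nu(x)=0$. We call $x$ the \emph{K\"ahler point}, and we call $\nu$ \emph{nondegenerate} if $dE^\nu$ is invertible there.

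For a variation $v$ of $x$ and a triple $T=\{a<b<c\}$, let $t_T=v_{ab}+v_{bc}-v_{ac}$. We refer to $t$ as the \emph{defect} of $v$. Put $K_{ab}(e)=x_{ab}/(x_{ae}x_{be})$.

\begin{lemma}\label{lin}
At the K\"ahler point $dE^\nu=2L-4$, where $Lv$ depends only on the defect $t$ of $v$. The defect of $Lv$ is
\begin{equation}\label{H}
(\mathsf Ht)_T=D_Tt_T+\sum_{e\notin T}\nu_e\Bigl(K_{zo}(e)\,(t_T-t_{T(z\to e)})+K_{z'o}(e)\,(t_T-t_{T(z'\to e)})\Bigr).
\end{equation}
Here $z,z'$ are the two neighbours of $e$ in the cyclic order of $T\cup\{e\}$, the third element of $T$ is $o$, and $T(z\to e)$ is $T$ with $z$ replaced by $e$. If $W$ and $W'$ are the total weights strictly between $a,b$ and strictly between $b,c$, then
\begin{equation}\label{D}
D_T-2=\frac2{x_{ac}}\Bigl(\nu_b-W\frac{x_{bc}}{x_{ab}}-W'\frac{x_{ab}}{x_{bc}}\Bigr).
\end{equation}
In particular, $\nu$ is nondegenerate if $2$ is not an eigenvalue of $\mathsf H$.
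\end{lemma}

\begin{proof}
Differentiation gives $d\theta_e^{ab}(v)=\pm2K_{ab}(e)t_{\{a,b,e\}}$, with the minus sign exactly when $e$ lies between $a$ and $b$. This defines $L$. In the defect of $Lv$ on $T$, the indices $e\in T$ contribute $D_Tt_T$, where
\[
D_T=\nu_aK_{bc}(a)+\nu_bK_{ac}(b)+\nu_cK_{ab}(c).
\]
The relations $\nu_a+\nu_b=2x_{ab}-2W$ and $\nu_b+\nu_c=2x_{bc}-2W'$ turn this into \eqref{D}. An index $e\notin T$ contributes $\nu_e$ times
\[
K_{z'o}(e)\,t_{T(z\to e)}+K_{zo}(e)\,t_{T(z'\to e)}-K_{zz'}(e)\,t_{\{z,z',e\}} .
\]
Now use $K_{zz'}(e)=K_{zo}(e)+K_{z'o}(e)$ and $t_{\{z,z',e\}}=t_{T(z\to e)}+t_{T(z'\to e)}-t_T$. Finally, if $Lv=2v$ and $2$ is not an eigenvalue of $\mathsf H$, then $t=0$, so $v=0$.
\end{proof}

All off-diagonal coefficients in \eqref{H} are nonpositive. This is the maximum principle used below.

We also need the structure of $dE^\nu$ when the weights vanish on a set $J$ of indices. It is then block triangular, with three kinds of diagonal blocks:
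\begin{enumerate}
\item[(1)] one block for the variables with no index in $J$;
\item[(2)] for each $o\in J$, one block for the variables $x_{oc}$, $c\notin J$;
\item[(3)] a scalar block for each variable with both indices in $J$.
\end{enumerate}
An equation of the third kind has the form $\Pi x^2-4x-\Gamma=0$, where $\Pi>0$ and $\Gamma\ge0$ depend only on the earlier variables. It has exactly one positive root, and the derivative there is at least $4$.

\begin{prop}\label{generic}
For each classical family and each $q$, the degenerate positive weights lie in the zero set of a nonzero homogeneous polynomial.
\end{prop}

\begin{proof}
The determinant of $dE^\nu$ at the K\"ahler point is a homogeneous rational function of the weights. We show by induction that it is not identically zero, starting from a single block. Add a new outermost index $o$ of weight zero, or a pair $\pm o$ in case \eqref{bcd}. By the block triangular form, it suffices to show that the block of kind (2) is invertible for one choice of the old weights.

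Take all old weights equal to $1$, and number the old indices $c=1,2,\dots$ starting next to $o$. Then $y_c:=x_{oc}=c-\frac12$. On variations $v_c=v_{oc}$ we have
\[
(Lv)_c=\sum_{d\ne c}\frac{y_c\,(v_c-v_d)}{y_d\,x_{cd}} .
\]
For $f_c=1/y_c$ this gives
\[
(Lf)_c-(Lf)_{c+1}=y_c^{-2}+y_{c+1}^{-2}>\frac{2}{y_cy_{c+1}}=2(f_c-f_{c+1}).
\]
So the defect $\varphi$ of $f$ satisfies $\varphi>0$ and $\mathsf H\varphi>2\varphi$ on all triples containing $o$, and it vanishes on the other triples.

Suppose $Lv=2v$ with $v\ne0$. The defect $t$ of $v$ is then nonzero. After scaling, we may assume that $t\le\varphi$, with equality on some triple $T$ containing $o$. By \eqref{H}, $(\mathsf H(\varphi-t))_T\le0$. Hence $(\mathsf H\varphi)_T\le2t_T=2\varphi_T$, a contradiction.
\end{proof}

For $b_2=2$ we can identify nondegenerate weights explicitly. For three blocks in $\SU(N)$ there is only one triple, and \eqref{D} shows that $\nu$ is nondegenerate whenever the middle weight is positive. The spaces \eqref{bcd} need more work.

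\begin{prop}\label{five}
In case \eqref{bcd}, the weights $(b,a,\mu,a,b)$ are nondegenerate if $a\ge b\ge0$, $a>0$, $\mu\ge0$ and $b+\mu>0$.
\end{prop}

\begin{proof}
Number the indices $1,\dots,5$ and put
\[
g=\frac{a+\mu}2,\qquad h=\frac{a+b}2,\qquad S=g+h,\qquad T=2g+h .
\]
Note that $h\le a\le2h$. A symmetric defect is determined by
\[
p=t_{234},\qquad \al=t_{123},\qquad\rho=t_{124},\qquad\omega=t_{125},
\]
since $t_{134}=p+\rho-\al$ and $t_{135}=t_{134}+\omega-\al$.

The nonnegative symmetric defects form a closed pointed convex cone. Its interior contains $t\equiv1$, and by \eqref{H} it is preserved by $c-\mathsf H$ for large $c$. Suppose that $2$ is an eigenvalue of $\mathsf H$. Then the Perron--Frobenius theorem for cones \cite[Ch.~1, Thm.~3.2]{BP} gives a nonzero $t\ge0$ with $(\mathsf H-2)t\le0$. We show that this is impossible.

Put $\Delta=\rho-(2g\al+hp)/T\le\rho$ and $a'=a-\mu h/2g$. Then $a'=a-h+ah/2g\ge ah/2g$. By \eqref{H} and \eqref{D}, the inequalities for the triples $234$, $124$ and $125$ are
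\begin{gather}
\frac{\mu p}g-\frac{2bg}{hS}\Delta\le0,\label{i1}\\
\frac{2a'}T\rho+\frac{\mu T}{gS}\Delta-\frac{2bg}{hT}(\omega-\rho)\le0,\label{i2}\\
\Bigl(a-\frac{2gh}T\Bigr)\omega+\frac{\mu h^2}{g^2}(\rho-p)+\frac{\mu T(g-h)}{g^2}\Delta+\Bigl(2\mu+\frac{2aS^2}{hT}\Bigr)(\omega-\rho)\le0.\label{i3}
\end{gather}
We shall use $a-2gh/T\ge ah/T$.

Let $b>0$. By \eqref{i1}, $\Delta\ge0$ and $\mu h^2p/g^2\le2ah\rho/S$. By \eqref{i2} and $b\le a$,
\[
\omega-\rho\ge\frac{h^2}{2g^2}\rho+\frac{\mu hT^2}{2ag^2S}\Delta .
\]
Inserting these bounds in \eqref{i3} gives
\[
\frac{2\mu T}g\Delta+ah\Bigl(\frac1T+\frac{S^2}{Tg^2}-\frac2S+\frac{2\mu h}{ag^2}\Bigr)\rho\le0 .
\]
The first three terms in the bracket add up to
\[
\frac{-2g^3+2g^2h+3gh^2+h^3}{g^2ST}>-\frac{2(g-h)}{ST}.
\]
The fourth is at least $\mu/g^2\ge\max\{0,2(g-h)/g^2\}$. So the bracket is positive, and $\rho=0$. Now $\Delta\ge0$ gives $\al=p=0$, and \eqref{i3} gives $\omega=0$.

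Let $b=0$, so that $\mu>0$. Then \eqref{i1} gives $p=0$, and \eqref{i2} gives $\Delta\le0$, whence $\rho\le\al$. The inequality for the triple $123$ is
\[
\frac{2a}S\al+\frac a{2g}(\al-\rho)+\frac{ah}{2gT}\al\le0 .
\]
Thus $\al=\rho=0$, and \eqref{i3} again gives $\omega=0$.
\end{proof}

\section{Homogeneous Einstein metrics}\label{s3}

For the spaces \eqref{bcd} we write $k=\ell_2+\dots+\ell_q$. Unless stated otherwise, the constants in this section do not depend on $q$.

\subsection{Nondegenerate limits}
We begin with a bound for the perturbation. Suppose that all $x_{ab}$ are bounded above and below, and that $n_o\ge cN$ for some block $o$. For large $N$, every summand $\fr f_{oa}$ which is present has dimension at least $cN$. Hence $A_x(\xi)\ge c'N(\xi_a-\xi_o)^2$. Since $\sqrt P$ is a seminorm, every admissible $P$ satisfies
\begin{equation}\label{small}
\delta_{ab}=O(1/N)\quad\text{for all }a,b .
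\end{equation}

\begin{prop}\label{regular}
Consider a sequence of flag manifolds in one classical family, with $N\to\infty$. Its members are eventually robust in each of the following cases:
\begin{enumerate}
\item[(i)] $q$ is fixed and $(n_a/N)$ converges to a positive nondegenerate weight;
\item[(ii)] $G=\SU(N)$ and $q=2$;
\item[(iii)] the spaces are of the form \eqref{bcd}, $q=2$ and $\ell_2/N\to b>0$;
\item[(iv)] the spaces are of the form \eqref{bcd}, $k/N\to0$ and $m/N\to\mu>0$.
\end{enumerate}
\end{prop}

\begin{proof}
We may pass to subsequences, so we assume that the normalized block sizes converge to a weight $\nu$. In (iv) the number of blocks may vary, and we put $\nu_{\pm i}=0$ for $i\ge2$.

In each case $E^\nu$ has a positive zero at which its differential is invertible, with bounds independent of $q$. In (i) this is the hypothesis. In (ii) we put the largest block in the middle. In (iii) we use Proposition \ref{five}.

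In (iv) we use the block triangular form of $dE^\nu$. If $\nu_1>0$, we place each index $i\ge2$ at the position of the outermost index in the K\"ahler point of $(0,\nu_1,\mu,\nu_1,0)$. The blocks of kinds (1) and (2) are then invertible by Proposition \ref{five}. If $\nu_1=0$, we put $x_{i0}=\mu/2$ for all $i$, and the blocks of kind (2) equal $-4$. In both cases the equations of kind (3) determine the remaining variables. Each equation of $E^\nu$ involves a bounded number of variables, so the bounds are uniform in $q$.

By \eqref{R} and \eqref{small}, the system \eqref{Lam} with $\Lambda=4N$, divided by $N$, has the form $E^\nu+e=0$. Here $e\to0$ uniformly on a fixed ball about the zero, and uniformly in the admissible form $P$. Lemma \ref{newton} provides $\mathcal B$ and $\Psi$.
\end{proof}

\subsection{The degenerate limit}
It remains to treat one large unitary block when all the other blocks, including $m$, are small. Proposition \ref{five} does not cover this limit, and indeed $D_T=2$ for the triple $\{-1,0,1\}$.

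\begin{prop}\label{singular}
There is $s_0>0$ with the following property. A space \eqref{bcd} with $q\ge2$ is robust if $s:=(m+2k)/\ell_1\le s_0$ and either $q=2$ or $k\le m$.
\end{prop}

\begin{proof}
Write $\ell=\ell_1$, $p=\ell+\epsilon$ and $k_i=k-\ell_i$, and note that $1/\ell\le s$. The indices $i,j$ range over $2,\dots,q$. We normalize $x_{1,-1}=2$, treat $\Lambda$ as an unknown, and put
\[
y=x_{10}=1+\sigma,\qquad v_i=x_{1i},\qquad u_i=x_{1,-i},\qquad z_i=x_{i0}.
\]

\smallskip
\noindent{\it Step 1: all equations but one.}
Divide \eqref{Lam} by $\ell$, omit the equation for $(1,0)$, and let $s\to0$ with $y=1$. The limit system has the solution
\begin{equation}\label{base}
\Lambda/\ell=2,\qquad v_i=1,\quad u_i=3,\quad z_i=2,\qquad x_{ij}=\tfrac95,\quad x_{i,-j}=4 .
\end{equation}
Its Jacobian is block triangular. The diagonal blocks are $-2$ for $\Lambda/\ell$, the matrix $\left(\begin{smallmatrix}1&-3\\-1/3&-5/3\end{smallmatrix}\right)$ for $(u_i,v_i)$, the number $10/3$ for $z_i$ and for $x_{i,-j}$, and $2$ for $x_{ij}$.

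For $0\le\sigma\le2s$, the actual equations differ from the limit system by $O(s)$, by \eqref{small}. Lemma \ref{newton} gives a ball $\mathcal B'$ of radius $O(s)$ about \eqref{base} and a Newton map $\Psi'$ with values in $\mathcal B'$. If $m=0$, we discard $y$ and the $z_i$, and the proof is complete. Assume $m\ge1$ from now on.

\smallskip
\noindent{\it Step 2: the first order terms.}
Consider a point of $\mathcal B'$ at which the equations of Step 1 hold. Write $\dot u_i=u_i-3$, $\dot v_i=v_i-1$ and $\dot z_i=z_i-2$. The summands $(1,-1)$ and $(1,\pm i)$ give
\[
A_x(\xi)\ge\ell p\,\xi_1^2+2\ell\ell_i\Bigl(\frac{(\xi_1+\xi_i)^2}{u_i^2}+\frac{(\xi_1-\xi_i)^2}{v_i^2}\Bigr).
\]
Consequently
\begin{equation}\label{Pbound}
P(\xi_1)\le\frac1{\ell p},\qquad P(\xi_i)\le\frac{9+O(s)}{20\,\ell\ell_i}.
\end{equation}
Put $\psi_i=\theta_i^{1,-1}$, which vanishes at \eqref{base}. The equation for $(1,-1)$ is
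\begin{equation}\label{L}
\Lambda(1+\delta_{1,-1})=2p+2m/y^2+\sum\ell_i\psi_i ,
\end{equation}
so $\Lambda=2p+2m+O(\ell s^2)$. For $j\ne i$, the values of $\theta$ at \eqref{base} and $y=1$ are as follows.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|lllll}
(1,i)&\theta_{-1}=0&\theta_0=0&\theta_{-i}=0&\theta_j=\frac15&\theta_{-j}=0\\
(1,-i)&\theta_{-1}=4&\theta_0=4&\theta_{i}=0&\theta_j=0&\theta_{-j}=\frac75\\
(i,0)&\theta_{1}=4&\theta_{-1}=0&\theta_{-i}=0&\theta_j=\frac{11}{10}&\theta_{-j}=0
\end{array}
\]
The terms whose coefficient is of order $\ell$ have the differentials
\[
d\theta_{-1}^{1,i}=\tfrac13(\dot v_i-\dot u_i),\qquad
d\theta_{-1}^{1,-i}=3(\dot u_i-\dot v_i),\qquad
d(\theta_1^{i,0}+\theta_{-1}^{i,0})=\tfrac{16}3\dot z_i-4\dot v_i-\tfrac43\dot u_i-\tfrac83\sigma .
\]
Put $b_i=2(\epsilon+m-\ell_i)/\ell$. Up to $O(s^2)$, the three equations become
\begin{align*}
-\tfrac13\dot u_i-\tfrac53\dot v_i&=2\delta_{1i}+b_i-\tfrac15k_i/\ell,\\
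\dot u_i-3\dot v_i&=6\delta_{1,-i}+b_i-\tfrac75k_i/\ell,\\
\tfrac{10}3\dot z_i-4\dot v_i-\tfrac43\dot u_i-\tfrac83\sigma&=4\delta_{i0}+b_i-\tfrac{11}{10}k_i/\ell .
\end{align*}
Add them with coefficients $-\frac25$, $\frac35$ and $-\frac15$. The term $b_i$ cancels, and we obtain
\begin{equation}\label{comb}
\dot u_i-\tfrac13\dot v_i-\tfrac23\dot z_i=-\tfrac8{15}\sigma-\tfrac{27}{50}k_i/\ell+\tau_i+O(s^2),
\end{equation}
where $\tau_i=\frac{18}5\delta_{1,-i}-\frac45\delta_{1i}-\frac45\delta_{i0}$.

The leading part of $\tau_i$ is $(\frac45-\frac85-\frac25)P(\xi_i)=-\frac65P(\xi_i)$. By \eqref{Pbound} and the Cauchy--Schwarz inequality, the rest is $O(s/\ell\ell_i+\ell^{-3/2})$. Hence
\begin{equation}\label{tau}
\sum\frac{\ell_i}\ell\tau_i=-\frac\tau{\ell^2}+O(s^{5/2})\quad\text{for some }\ 0\le\tau\le\tfrac{27}{50}(q-1).
\end{equation}

\smallskip
\noindent{\it Step 3: the remaining equation.}
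Put $Z=R_{10}-\Lambda y(1+\delta_{10})$ and $\chi_i=\theta_i^{1,0}+\theta_{-i}^{1,0}$. Then $R_{10}=4p+2m-2p/y+\sum\ell_i\chi_i$, and \eqref{L} gives the exact formula
\[
Z=-\frac{2p\sigma^2}y+\frac{2m\sigma}y+\sum\ell_i(\chi_i-y\psi_i)+2\Lambda y\,P(\xi_1)(1-y^{-2}).
\]
The last term is $O(\ell s^3)$, and
\[
\chi_i-y\psi_i=\tfrac43\sigma+\dot u_i-\tfrac13\dot v_i-\tfrac23\dot z_i+O(s^2).
\]
Put $Q=2m+\frac45k$, so that $\frac25\ell s\le Q\le2\ell s$. By \eqref{comb} and \eqref{tau},
\begin{equation}\label{Z}
\ell Z=-2(\ell\sigma)^2+Q\,\ell\sigma-\Theta+O(Q^2s^{1/2}),\qquad
\Theta=\tfrac{27}{50}\Bigl(k^2-\sum\ell_i^2\Bigr)+\tau\ge0 .
\end{equation}
If $q=2$, then $\Theta\le\frac{27}{50}$ and $Q\ge\frac{14}5$. If $k\le m$, then $\Theta\le\frac{27}{50}k^2$ and $Q\ge\frac{14}5k$. In both cases $\Theta\le Q^2/14<Q^2/8$. For small $s$, formula \eqref{Z} therefore gives
\[
Z>0\ \text{ at }\sigma=Q/4\ell,\qquad Z<0\ \text{ at }\sigma=Q/\ell .
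\]

Let $\mathcal B=[Q/4\ell,Q/\ell]\times\mathcal B'$. Define $\Psi$ by $\Psi'$ on the second factor. On the first factor, send $\sigma$ to the point of the interval nearest to $\sigma+Z$. At a fixed point the equations of Step 1 hold. The signs of $Z$ then exclude the two endpoints, so $Z=0$.
\end{proof}

\subsection{Proof of Theorem 1}
The first assertion and part (a) are Proposition \ref{brouwer}.

(b) There are finitely many exceptional flag manifolds. If infinitely many classical ones with $b_2=2$ were not robust, we would find a sequence of them in one family, with $N\to\infty$ and convergent normalized block sizes. Proposition \ref{regular}(ii) excludes $\SU(N)$. For the spaces \eqref{bcd}, Proposition \ref{regular}(iii) and (iv) force $\ell_2/N\to0$ and $m/N\to0$. This contradicts Proposition \ref{singular}.

(c) Fix $q$ and a classical family. By Proposition \ref{generic}, the degenerate weights lie in a closed null set of the open simplex of normalized weights. Choose a finite union of closed cubes in its complement, with relative measure as close to $1$ as we wish. By Proposition \ref{regular}(i) and compactness, all flag manifolds with large $N$ and normalized block sizes in this union are robust. The normalized block sizes of the flag manifolds of rank at most $n$, taken in all orders, become equidistributed in the simplex as $n\to\infty$. This proves (c).

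(d) The case $k=0$ is contained in (a). If no $c_0$ existed, there would be a sequence of non-robust spaces with $1\le k\le m$ and $k/N\to0$. Along a subsequence $m/N$ converges. A positive limit contradicts Proposition \ref{regular}(iv), and the limit zero contradicts Proposition \ref{singular}. \qed

\section{The number of invariant Einstein metrics}\label{s4}

\subsection{Case A: products of flag manifolds with $b_2=1$}
Consider one factor with $b_2=1$, with T-root $\al$ and possibly also $2\al$. Write $x_1,x_2$ for the metric parameters and $d_1,d_2$ for the dimensions, with $d_2=0$ if there is only one summand. The contribution of this factor to $A_x$ is $b\,\al^2$, where
\[
b=d_1/x_1^2+4d_2/x_2^2 .
\]
Put $\rho=b\,P_x(\al)$, which lies in $[0,1]$. For given $\rho$, the equations \eqref{main} of this factor involve no other factor.

\begin{lemma}\label{branches}
For each $\rho\in[0,1]$ these equations have exactly one solution if $d_2=0$, and exactly two if $d_2>0$. Along each branch of solutions, $\beta=\log b$ satisfies
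\[
|\beta(\rho)-\beta(\rho')|<2|\rho-\rho'|\qquad(\rho\ne\rho').
\]
\end{lemma}

\begin{proof}
Among the multiples of the K\"ahler--Einstein metric there is exactly one solution. It has $\delta=2\rho/d$, where $d=d_1+d_2\ge2$. So $b$ is proportional to $(d+2\rho)^2$, and $\beta'=4/(d+2\rho)<2$ for $\rho>0$.

Now let $d_2>0$. The only nonzero structure constant is $[112]=d_1d_2/(d_1+4d_2)$, see \cite{AC}. In this proof put
\[
p=2d_2\ge4,\qquad m=d_1,\qquad t=x_2/x_1,\qquad X=4(d_1+4d_2)x_1,\qquad\delta=\delta_\al .
\]
The equations are
\[
4p+2m-pt=X(1+\delta),\qquad 4p+mt^2=tX(1+4\delta/t^2),\qquad\rho=\delta\,(mt^2+2p)/2t^2 .
\]
Eliminating $X$ produces the factor $t-2$, which gives the branch already found. Write
\[
L=2p-(p+m)t,\qquad Q=mt^2+2p,\qquad W=8p+m(t^2+2t+4).
\]
The other factor gives
\[
\delta=\frac{tL}W,\qquad X=\frac W{t+2},\qquad\rho=\frac{LQ}{2tW},\qquad b=\mathrm{const}\cdot\frac{Q\,(t+2)^2}{t^2W^2}.
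\]
Since $\rho\ge0$, the number $z=(p+m)t/2p$ lies in $(0,1]$, and $t<2z$. Also $L=2p(1-z)$ and $mt^2\le pz^2$. Put $w=tW'/W>0$. Then
\[
-t\frac{d\rho}{dt}=\frac{2pQ-2mt^2L+LQw}{2tW}\ge\frac{pQ-mt^2L}{tW}>0,\qquad
V:=-t\frac{d\beta}{dt}=\frac{4p}Q+2w-\frac{2t}{t+2}>0 .
\]
So $\rho$ decreases from $\infty$ to $0$ as $z$ runs through $(0,1]$. There is therefore exactly one further solution for each $\rho$.

It remains to prove
\begin{equation}\label{lip}
tWV<2(pQ-mt^2L).
\end{equation}
If $(p,m)$ is multiplied by a positive number, with $t$ fixed, the left side scales linearly and the right side quadratically. Hence it suffices to treat $p=4$ and real $m>0$. Put $g=t(z-t/2)$, so that $0<g\le z^2/2$. We have
\[
mt^2=8g,\qquad Q=8(1+g),\qquad tW=8\bigl(4z+2t+g(t+2)\bigr),\qquad tWw=16g(t+1).
\]
The right side of \eqref{lip} minus the left side, divided by $16$, equals
\[
4(1-z)\Bigl(1-\frac t{t+2}\Bigr)+g\Bigl(12z-8-\frac{g\,(4z+t-2)}{1+g}\Bigr).
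\]
Since $t<2$, $g/(1+g)\le1/3$ and $4z+t-2\le4z$, this is at least $2(1-z)+g(10z-8)$. That number is positive for $z\ge4/5$. For $z<4/5$ it is positive because $g(8-10z)\le z^2(4-5z)<2/5$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $F$ have $r$ factors, with data $\al_j,b_j,\rho_j$. Let $\Pi$ be the orthogonal projection of $\R^r$ onto the subspace
\[
\bigl\{\bigl(\sqrt{b_j}\,\al_j(\xi)\bigr)_{j}:\ \xi\in\fr t\bigr\}.
\]
By the definition of $P_x$ we have $\rho_j=\Pi_{jj}$. Differentiating the projection gives
\[
\frac{\partial\Pi_{jj}}{\partial\log b_j}=\Pi_{jj}-\Pi_{jj}^2,\qquad
\frac{\partial\Pi_{jj}}{\partial\log b_k}=-\Pi_{jk}^2\quad(k\ne j).
\]
Since $\sum_k\Pi_{jk}^2=\Pi_{jj}$, the absolute values in each row add up to $2\Pi_{jj}(1-\Pi_{jj})\le\frac12$. So $(\log b_j)\mapsto(\Pi_{jj})$ is $\frac12$-Lipschitz in the maximum norm.

Choose one branch for each factor, which can be done in $2^\nu$ ways. The solutions of \eqref{main} on these branches are the fixed points of
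\[
[0,1]^r\to[0,1]^r,\qquad(\rho_j)\mapsto(\beta_j(\rho_j))\mapsto(\Pi_{jj}).
\]
By Lemma \ref{branches} this map strictly decreases distances. It therefore has exactly one fixed point. Different choices of branches give different metrics, since the ratio $t$ equals $2$ on one branch and is smaller on the other.
\end{proof}

\subsection{Case B: the spaces $M_{\ell,m,n}$}
For distinct $\ell,m,n$ all invariant metrics are adapted \cite{CS}. Denote the block sizes by $k_1\ge k_2\ge k_3$ and put $\kappa_i=k_i/N$. For $\{i,j,l\}=\{1,2,3\}$, let $x_i$ be the parameter of the summand joining the blocks $j$ and $l$. Put
\begin{gather*}
q_i(x)=2x_jx_l+\kappa_i(x_i^2-x_j^2-x_l^2),\qquad \Sigma=\sum\kappa_ix_i^2,\\
\sigma_i=\frac{\kappa_ix_i^2}{\Sigma},\qquad D_i(x)=\frac{1-\sigma_i}{k_jk_l}.
\end{gather*}
Up to scale, \eqref{main} says that $(q_i)$ is proportional to $(1+\delta_i)$, with $\delta=D(x)$.

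We count complex solutions. Let
\[
\mathcal D=\bigl\{\delta\in\mathbb C^3:\ |k_jk_l\delta_i-\tfrac12|<1\text{ for all }i\bigr\}.
\]
This set is convex. It contains $0$, and it contains $D(x)$ for every real $x\neq0$. For $\delta\in\overline{\mathcal D}$, let $Z_\delta\subset\mathbb{CP}^2$ be the intersection of the two conics which express that $(q_i)$ is proportional to $(1+\delta_i)$.

\begin{lemma}\label{sector}
Let $N$ be large, $\delta\in\overline{\mathcal D}$ and $x\in Z_\delta$. Then $\Sigma\ne0$ and $D(x)\in\mathcal D$. If $x$ is real and $\delta=D(x)$, then $x$ has a representative with positive coordinates.
\end{lemma}

\begin{proof}
Consider a sequence with $N\to\infty$ along which $\kappa$, $\delta$ and $x$ converge. It suffices to show that $\Sigma\ne0$ eventually, that the $\sigma_i$ approach $[0,1]$, and that the positivity assertion holds eventually.

Suppose first that $\lim\kappa_2>0$. Then $\delta\to0$. The limit set $Z_0$ misses the line $x_3=0$, so it is finite. For positive $\kappa$ it consists of four distinct points: the point $(\kappa_2+\kappa_3,\kappa_1+\kappa_3,\kappa_1+\kappa_2)$, and the three points obtained from it by replacing one coordinate by the sum of the other two. By continuity the same list is complete when $\kappa_3=0$. All these points have positive coordinates, and the assertions follow.

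Suppose now that $e=\kappa_2+\kappa_3\to0$. Then $\delta_2,\delta_3=O(1/N)=O(e)$, and $\delta_1\to\delta^*$ with $|1+\delta^*|\ge\frac12$. The limit equations have just two solutions, $(2+2\delta^*,1,1)$ and $(0,1,1)$. At the first one, $\sigma\to(1,0,0)$, and $\delta^*\ge0$ in the real case.

Near the second one put $x_3=1$ and $x_2=1+\eta$. Then
\begin{gather*}
q_1=2ex_2+\kappa_1(x_1^2-\eta^2),\qquad q_2=2x_1+o(e),\\
q_3-q_2=2x_1\eta-e(2\eta+\eta^2)+(\kappa_2-\kappa_3)x_1^2 .
\end{gather*}
The equations give $q_1=(1+\delta^*+o(1))q_2$ and $q_3-q_2=O(e)q_2$.

Assume that $|x_1|/e\to\infty$ along a subsequence. The first equation then makes $|\eta|^2$ comparable to $|x_1|$, whereas the second gives $\eta=O(e)$. This is impossible, so $x_1=O(e)$. It follows that $\Sigma=e(1+o(1))$, that $\sigma_1\to0$, and that $\sigma_i-\kappa_i/e\to0$ for $i=2,3$.

Finally, let $x$ be real, $\delta=D(x)$ and $x_1\le0$. The first equation gives $\eta^2\ge e$ eventually. Then $|q_3-q_2|\ge e^{3/2}$, which contradicts $q_3-q_2=O(e^2)$.
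\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $N$ be large. For $\tau\in[0,1]$ consider the five holomorphic equations
\[
x\in Z_\delta,\qquad\delta=\tau D(x)
\]
on the five-dimensional Stein manifold $(\mathbb{CP}^2\setminus\{\Sigma=0\})\times\mathcal D$. By Lemma \ref{sector}, their solutions stay in a fixed compact set. They are therefore finite in number, and their total multiplicity does not depend on $\tau$. At $\tau=0$ it is four.

At $\tau=1$, the invariant Einstein metrics are exactly the real solutions, again by Lemma \ref{sector}. The other solutions occur in conjugate pairs. So the Einstein metrics have even total multiplicity, and this multiplicity is at most four.

Consider the K\"ahler point with the largest block in the middle, with $\nu=\kappa$. Its coordinates are bounded below. By \eqref{D} and compactness, it is nondegenerate uniformly in $\kappa$. Near it, $D$ is $O(1/N)$ in the $C^1$ norm, because $1-\sigma_1=O(k_2/N)$. So there is an Einstein metric of multiplicity one nearby, and by parity there is a second Einstein metric. If there are exactly three, then one of them has multiplicity two.
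\end{proof}

\end{document}
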